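# Linear response for iterated random functions that contract on average

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how the stationary law of a smooth family of iterated random functions depends on its parameter when the maps contract only on average. If contraction holds merely in a moment of order $\kappa\le 1$, the derivative process can have infinite mean, and the standard arguments stop at Hölder continuity. We show that stationary expectations of smooth observables are nevertheless absolutely continuous along every smooth parameter curve. Moreover, the linear response formula holds outside a set of Hausdorff dimension at most $1-\kappa$. This covers affine recursions in any dimension and nonlinear systems of zero entropy, with no sign or transversality condition. For general nonlinear systems, absolute continuity holds whenever the entropy is smaller than the contraction rate. Finally, we show that these results are sharp. In particular, linear response can fail at a residual set of parameters even for three increasing similarities of the line.

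## 1. Introduction

Many stochastic processes are generated by composing random maps. Examples include random coefficient autoregressions, GARCH models, stochastic gradient methods and the fibre dynamics of skew products. A stationary regime exists under the weak condition that the maps contract on average; see Diaconis and Freedman [5] and Wu and Shao [17]. Individual maps are allowed to expand.

A basic question is whether the stationary regime responds differentiably to a change of the model. Let $X(\theta)$ have the stationary law at the parameter value $\theta$, and set
$$H(\theta)=\mathbb E\,\varphi(X(\theta)) \tag{1}$$
for a smooth function $\varphi$. One speaks of linear response if $H$ is differentiable and
$$H'(\theta)=\mathbb E\big[\nabla\varphi(X(\theta))\cdot X'(\theta)\big], \tag{2}$$
where $X'$ is the pathwise derivative.

There is a large literature on this question. Ruelle [15] and Dolgopyat [7] establish linear response for hyperbolic and certain partially hyperbolic systems, and Hairer and Majda [9] for Markov processes with a suitable spectral gap. Kloeckner [12] treats iterated function systems under a moment contraction condition. Dahlhaus, Richter and Wu [4] develop a theory of derivative processes for nonlinear time series. Without uniform hyperbolicity, the situation is different. Linear response can fail for unimodal maps, see the survey of Baladi [1], and for mostly contracting diffeomorphisms, see Zhang [19].

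For random maps, the obstacle is a heavy tail. Long stretches of expansion give $X'$ a power tail with some index $\kappa$, as in the theorem of Kesten [11]. If $\kappa>1$, formula (2) follows by dominated convergence. If $\kappa\le1$, the same reasoning only shows that $H$ is Hölder continuous of every order below $\kappa$.

The problem of a linear response theory in this regime was recently taken up by Fu [8], whose paper is the closest to ours. For two increasing similarities of the line, Fu proves that $H$ is smooth if $\varphi$ is smooth and compactly supported, and that differentiability can fail if $\varphi$ is only smooth and bounded. The positive result extends to more maps when all slopes and translations are positive. In that case $X$ is a sum of positive terms, so a bound on $X$ controls the terms of $X'$. This mechanism is lost when the terms can cancel, as happens with mixed signs or matrix coefficients, and it is not available for nonlinear maps.

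In this paper, we solve the problem for affine recursions in any dimension and for nonlinear systems of zero entropy. The setting is introduced in Section 2. In Section 3, we show that $H$ is absolutely continuous however small $\kappa$ is, and that (2) holds outside a set of dimension at most $1-\kappa$. For larger $\kappa$, we likewise obtain one derivative more than the moments provide. We also give a criterion for systems of positive entropy. The proofs combine backward iteration under small moments with the reparametrization method that Yomdin [18] devised to bound volume growth by entropy.

In Section 4, we show that neither the dimension bound nor the entropy criterion can be improved. We also prove that Fu's smoothness theorem fails, on an open set of systems, once the sign condition is dropped. An exceptional set of parameters is thus unavoidable.

## 2. Contraction on average

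Let $S\subset\mathbb R^d$ be closed and convex with nonempty interior. Let $F_1,F_2,\ldots$ be random $C^\infty$ maps from $[0,1]\times S$ to $S$. We write $F_i^\theta=F_i(\theta,\cdot)$ and denote Lipschitz constants by $\operatorname{Lip}$.

**Definition 2.1.** The sequence $\{F_i\}$ *contracts on average with order* $\kappa>0$ if there are random variables $\Lambda_i$ with the following two properties:

(i) $\{(F_i,\Lambda_i)\}$ is strictly stationary, and $\Lambda_i\ge \max\{c,\sup_\theta\operatorname{Lip}F_i^\theta\}$ for a constant $c\in(0,1]$;

(ii) $\mathbb E(\Lambda_1\cdots\Lambda_n)^\kappa\le C\rho^n$ for all $n$, with constants $C<\infty$ and $\rho<1$.

By Jensen's inequality, the condition becomes weaker as $\kappa$ decreases. For a fixed $x_0\in S$, define the backward iterates
$$Z_N(\theta)=F_1^\theta\circ\cdots\circ F_N^\theta(x_0),\qquad Z_0=x_0 .$$
Under the assumptions below, $Z_N$ converges almost surely, together with all its derivatives, to a $C^\infty$ function $X$ that does not depend on $x_0$. If the maps are i.i.d., the law of $X(\theta)$ is the unique stationary distribution of the associated Markov chain. We define $H$ by (1) and write
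$$u(\theta)=\varphi(X(\theta)).$$

A single parameter entails no loss of generality, since a family with several parameters can be restricted to any smooth curve.

## 3. Linear response

### 3.1. Assumptions

The maps are supposed to satisfy one of the following two conditions.

**(A)** $S=\mathbb R^d$ and $F_i(\theta,x)=A_i(\theta)x+B_i(\theta)$. For every $r$, the $C^r$ norms of $A_1$ and $B_1$ on $[0,1]$ have finite moments of all orders.

**(N)** $S$ is compact, and the $F_i$ take values in a fixed set $\mathcal F$ of maps that is bounded in $C^r([0,1]\times S)$ for every $r$.

The observable is required to satisfy the following condition.

**(O)** $\varphi\in C^\infty(\mathbb R^d)$ and $|\partial^\alpha\varphi(x)|\le C_\alpha(1+|x|)^{-|\alpha|}$ for every multi-index $\alpha$.

Under (N), we use a uniform version of the topological entropy of a sequence of maps; cf. Kolyada and Snoha [13]. Given $\theta$ and $f_1,\ldots,f_L\in\mathcal F$, the orbit of $x$ consists of the points $f_i^\theta\circ\cdots\circ f_1^\theta(x)$, $0\le i\le L$. A subset of $S$ is $\eta$-separated if the orbits of any two of its points are more than $\eta$ apart at some time. Let $s(L,\eta)$ be the largest size of such a set over all $\theta$ and $f_1,\ldots,f_L$. The entropy is
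$$h=\sup_{\eta>0}\ \limsup_{L\to\infty}\frac1L\log s(L,\eta).$$

Some comments on these conditions are in order.

(i) Condition (O) holds for smooth compactly supported functions and, if $d=1$, for smoothed step functions. Under (N) only the values on $S$ matter, so every smooth observable is admissible.

(ii) If $S$ is an interval and all maps $f^\theta$ are monotone, then $h=0$. Indeed, the gaps between neighbouring points of a separated set are mapped to intervals with disjoint interiors. At any given time, at most $|S|/\eta$ of these are longer than $\eta$. Hence $s(L,\eta)\le1+(L+1)|S|/\eta$.

(iii) The maps need not be independent or invertible, and their laws need not have densities. For instance, they may be the fibre maps of a skew product over a fixed base.

### 3.2. Affine systems and systems of zero entropy

Our main result reads as follows.

**Theorem 3.1.** *Let $\{F_i\}$ contract on average with order $\kappa$, and let (O) hold. Assume either (A), or (N) with $h=0$. Let $k$ be the integer with $k-1<\kappa\le k$. Then:*

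*(i) $H\in C^{k-1}[0,1]$, and $H^{(j)}=\mathbb E u^{(j)}$ for $j\le k-1$;*

*(ii) $H^{(k-1)}$ is absolutely continuous, and $H^{(k)}\in L^p[0,1]$ for every $p\ge1$ with $k-1/p<\kappa$;*

*(iii) for all $\theta$ outside a set of Hausdorff dimension at most $k-\kappa$, the function $H^{(k-1)}$ is differentiable at $\theta$, the variable $u^{(k)}(\theta)$ is integrable, and $H^{(k)}(\theta)=\mathbb E u^{(k)}(\theta)$.*

Part (i) is what moment bounds give. Parts (ii) and (iii) are new. For $\kappa\le1$, they state that $H$ is absolutely continuous and that (2) holds outside a set of dimension at most $1-\kappa$.

The reason is easiest to see in the affine case with compactly supported $\varphi$. With probability about $R^{-\kappa}$, the curve $\theta\mapsto X(\theta)$ moves at speed $R$. However, its higher derivatives are also of order $R$, rather than $R^2,R^3,\ldots$. Such a curve cannot turn often, so it crosses the support of $\varphi$ only a few times. Thus $u'$ is of size $R$ only on a few intervals of length $1/R$, and the large factor disappears on integrating over $\theta$. A similar gain is familiar from composition estimates in Sobolev spaces; cf. Bourdaud [2]. For nonlinear maps the higher derivatives are larger, and the number of turns is controlled by the entropy instead.

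For i.i.d. maps, no uniformity in $\theta$ has to be checked. Define
$$\kappa(\theta)=\sup\big\{s>0:\ \mathbb E\operatorname{Lip}(F_1^\theta\circ\cdots\circ F_m^\theta)^s<1\text{ for some }m\big\}.$$
For affine recursions this is Kesten's index; see Buraczewski, Damek and Mikosch [3].

**Corollary 3.2.** *Let the $F_i$ be i.i.d., and let (O) hold. Assume either (A), or (N) with $h=0$. Suppose that for each $\theta$ there is an $m$ with $\mathbb E\log\operatorname{Lip}(F_1^\theta\circ\cdots\circ F_m^\theta)<0$. Then $\kappa=\inf_\theta\kappa(\theta)$ is positive. If it is finite, the conclusions of Theorem 3.1 hold with this $\kappa$. Otherwise, $H$ is $C^\infty$.*

Under (A), the hypothesis just says that the top Lyapunov exponent is negative. The corollary therefore applies to every smooth family of finitely many affine maps, with fixed probabilities, that contracts on average. It also applies to stochastic gradient descent for least squares with Gaussian data, with the step size as parameter, on every compact interval where the Lyapunov exponent is negative.

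### 3.3. Systems of positive entropy

We next drop the condition $h=0$. With $\Lambda_i$ as in Definition 2.1, define the contraction rate
$$\gamma=-\limsup_{n\to\infty}\frac1n\log\mathbb E\min\{1,\Lambda_1\cdots\Lambda_n\}>0 .$$

**Theorem 3.3.** *Let $\{F_i\}$ contract on average with some order, and let (N) and (O) hold. If $h<\gamma$, then $H$ is absolutely continuous. Moreover, for almost every $\theta$, the variable $u'(\theta)$ is integrable and (2) holds.*

The usual condition for linear response asks that the derivatives of the compositions decay in mean. Theorem 3.3 shows that, at almost every parameter, large derivatives are harmless as long as they do not produce too many distinguishable orbits.

## 4. Failure of linear response

### 4.1. Sharpness of the bounds

The following result shows that each conclusion of Section 3 is best possible.

**Theorem 4.1.** *Let $\kappa>0$ and $k-1<\kappa\le k$. In (i)–(iv), the system consists of finitely many i.i.d. affine maps of the line with $\kappa(\theta)\equiv\kappa$. In (i)–(iii), the observable is smooth and compactly supported.*

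*(i) For every $\epsilon>0$, there is an example in which $H^{(k-1)}$ is not differentiable on a set of Hausdorff dimension at least $k-\kappa-\epsilon$.*

*(ii) There is an example in which $H^{(k)}\notin L^p$ whenever $k-1/p\ge\kappa$.*

*(iii) There is an example in which $H^{(k)}$ is continuous and nowhere differentiable in $(0,1)$.*

*(iv) If $\kappa\le1$, there is an example with $\varphi=\cos$ in which $H$ is nowhere differentiable.*

*(v) There is an i.i.d. system satisfying (N), with $h=\log2$, and a smooth observable for which $H$ is nowhere differentiable, although the $\Lambda_i$ can be chosen to make $\gamma$ arbitrarily close to $h$.*

By (iii), no further derivative can be gained. By (iv), the decay of derivatives in (O) cannot be replaced by boundedness.

### 4.2. Three similarities

The examples of Theorem 4.1 contain a constant map. We now show that exceptional parameters also occur robustly among invertible maps. Let the $F_i$ be drawn independently from
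$$f_0(x)=\theta+a(x-\theta),\qquad f_1(x)=\lambda_1x,\qquad f_2(x)=1+\lambda_2(x-1)$$
with positive probabilities $p_0,p_1,p_2$, where $a>1$ and $0<\lambda_1,\lambda_2<1$. Suppose that
$$p_0\log a+p_1\log\lambda_1+p_2\log\lambda_2<0,\qquad\lambda_1+\lambda_2>1,\qquad\sigma:=\frac{\log(1/p_0)}{\log a}+\frac{\log p_1}{\log\lambda_1}<1. \tag{3}$$
These conditions are open. They hold, for example, if $p_i=1/3$, $a=10$, $\lambda_1=0.01$ and $\lambda_2=0.995$.

**Theorem 4.2.** *Under (3), there are a function $\varphi\in C_c^\infty(\mathbb R)$ and a dense set of points $\theta_0\in[0,1]$ such that*
$$\liminf_{\theta\to\theta_0}\frac{|H(\theta)-H(\theta_0)|}{|\theta-\theta_0|^\sigma}>0 .$$
*Moreover, the set of parameters at which $H$ has no finite derivative is residual.*

For this family, linear response thus holds at almost every parameter and fails at a topologically generic one. At the points $\theta_0$, a composition of the contracting maps sends the fixed point of $f_1$ exactly to the repelling fixed point of $f_0$.

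## 5. Concluding remarks

We have shown that contraction on average is enough for linear response at almost every parameter, provided that the system is affine or has small entropy. We have also determined how large the exceptional set can be.

Our arguments use that the compositions contract the whole state space. They do not apply to random circle diffeomorphisms or projective actions, where contraction is only local and a repelling point moves with the parameter. Nor do they treat rough observables or place-dependent probabilities. It would be interesting to know what remains of Theorem 3.1 in these settings.

## Appendix A

This appendix contains the proofs for Section 3. The letter $C$ stands for finite nonrandom constants that do not depend on $N$ and may change from line to line. Intervals are closed subintervals of $[0,1]$, and the intervals of a partition may share endpoints. We write $\|\cdot\|_J$ for the supremum norm on $J$ and $\|\cdot\|=\|\cdot\|_{[0,1]}$. Under (A), we take $x_0=0$.

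### Preliminaries

**Three classical facts.** Markov's inequality states that a polynomial $P$ of degree less than $r$, with values in a Euclidean space, satisfies
$$|J|^j\|P^{(j)}\|_J\le C_r\|P\|_J. \tag{A.1}$$
The Landau–Kolmogorov inequality states that for $g\in C^r(J)$ and $0\le j\le r$,
$$|J|^j\|g^{(j)}\|_J\le C_r\Big(\|g\|_J+\|g\|_J^{1-j/r}\big(|J|^r\|g^{(r)}\|_J\big)^{j/r}\Big). \tag{A.2}$$
Both can be found in DeVore and Lorentz [6]. Frostman's lemma states that a Borel subset of $[0,1]$ of Hausdorff dimension greater than $\beta$ carries a probability measure $\nu$ with $\nu(J)\le C|J|^\beta$ for all $J$; see Mattila [14].

**Bounds on the backward iterates.** Let $\Pi_{i,j}=\Lambda_i\cdots\Lambda_j$, with empty products equal to one, and set
$$R_N=\max\Big\{1,\max_{1\le i\le j\le N}\Pi_{i,j}\Big\}.$$
Bounding the maximum by a sum, we get $\mathbb ER_N^\kappa\le CN$.

**Lemma A.1.** *Fix $r\ge2$. There is a nondecreasing sequence of random variables $W_N\ge1$, nonrandom under (N), with the following properties. For every $q$, we have $\mathbb EW_N^q\le CN^C$, with $C$ depending on $q$. Moreover,*
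$$\|Z_N-Z_{N-1}\|\le W_N\Pi_{1,N-1},\qquad\|Z_N^{(j)}\|\le W_NR_N^j\quad(1\le j\le r).$$
*Under (A), we even have $\|Z_N^{(j)}\|\le W_NR_N$ for $0\le j\le r$.*

*Proof.* Under (A),
$$Z_N=\sum_{m=1}^NA_1\cdots A_{m-1}B_m.$$
Let $K_N$ be the maximum of $1$ and the $C^r$ norms of $A_i$ and $B_i$ for $i\le N$. Then $\mathbb EK_N^q\le CN$. By the product rule, $Z_N^{(j)}$ is a sum of at most $N^{j+1}$ products. In each of them, at most $j$ of the matrices are differentiated. A differentiated $A_i$ has norm at most $K_N\Lambda_i/c$, and an undifferentiated one has norm at most $\Lambda_i$. We can thus take $W_N=(NK_N/c)^{r+1}$.

Under (N), the first bound holds with the diameter of $S$ in place of $W_N$. For the second, put
$$Y_m(\theta)=F_m^\theta\circ\cdots\circ F_N^\theta(x_0),\qquad Y_{N+1}=x_0,\qquad R_{m,N}=\max_{m-1\le i\le N}\Pi_{m,i}.$$
Note that $1\le R_{m,N}\le R_N$. We show by induction on $j$ that
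$$\|Y_m^{(j)}\|\le CN^CR_{m,N}R_N^{j-1}\qquad\text{for all }m. \tag{A.3}$$
The chain rule gives $Y_m^{(j)}=\partial_xF_m\,Y_{m+1}^{(j)}+Q_m$. Here $Q_m$ is a sum of boundedly many terms. Each is a bounded multilinear form in $Y_{m+1}^{(j_1)},\ldots,Y_{m+1}^{(j_l)}$, where $l\ge0$, $1\le j_i<j$ and $j_1+\cdots+j_l\le j$. By the induction hypothesis, which is not needed if $j=1$,
$$\|Q_m\|\le CN^CR_{m+1,N}R_N^{j-1}.$$
Iterating the recursion yields $\|Y_m^{(j)}\|\le\sum_{i=m}^N\Pi_{m,i-1}\|Q_i\|$. As $\Pi_{m,i-1}R_{i+1,N}\le R_{m,N}/c$, this proves (A.3). Since $Z_N=Y_1$, we can take $W_N=CN^C$. ∎

Now define
$$T_N=W_NR_N,\qquad\varepsilon_N=\min\{1,W_N\Pi_{1,N-1}\},\qquad g_N=\varphi(Z_N)-\varphi(Z_{N-1}).$$
For $0\le s<\kappa$ and $q>0$, we have
$$\mathbb ET_N^s\le CN^C,\qquad\mathbb E\varepsilon_N^q\le Ce^{-c_qN} \tag{A.4}$$
with some $c_q>0$. The first bound follows from Hölder's inequality. For the second, use $\varepsilon_N^q\le(W_N\Pi_{1,N-1})^\delta$ with $\delta=\min\{q,\kappa/2\}$, the Cauchy–Schwarz inequality and Definition 2.1. Since $\varphi$ and its derivatives are bounded, Lemma A.1 also gives
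$$\|g_N\|\le C\varepsilon_N,\qquad\|g_N^{(r)}\|\le CT_N^r. \tag{A.5}$$

By (A.4) and the Borel–Cantelli lemma, almost surely $\|Z_N-Z_{N-1}\|$ decays exponentially and $T_N$ grows at most polynomially. Applying (A.2) with $r=2j$, we see that $Z_N$ converges almost surely in $C^j$ for every $j$. Hence $X$ is smooth, and
$$u=\varphi(x_0)+\sum_{N\ge1}g_N \tag{A.6}$$
may be differentiated term by term. The limit does not depend on $x_0$ because $\Pi_{1,N}\to0$.

**Reparametrization.** For fixed $r$, call an interval $J$ *$\eta$-regular* for a function $v$ if
$$|J|^j\|v^{(j)}\|_J\le\eta\qquad\text{for }1\le j\le r.$$
This property passes to subintervals and is unaffected by affine changes of the variable.

**Lemma A.2.** *Fix $r\ge2$ and $\xi>0$. Then $[0,1]$ has a partition into at most $n_N$ intervals that are $C$-regular for $\varphi\circ Z_N$, where*
$$n_N=CT_N^{2/r}\quad\text{under (A)},\qquad n_N=Ce^{(h+\xi)N}\quad\text{under (N)}.$$

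We prove this lemma at the end of the appendix. It has the following consequence.

**Lemma A.3.** *The interval $[0,1]$ is covered by at most $2n_N$ intervals $J$ such that*
$$|J|\ge1/T_N\qquad\text{and}\qquad|J|^j\|g_N^{(j)}\|_J\le C\varepsilon_N^{1-j/r}\quad(0\le j\le r).$$

*Proof.* Take the common refinement of the partitions for $N$ and $N-1$. Its intervals satisfy $|J|^r\|g_N^{(r)}\|_J\le C$. Replace each interval shorter than $1/T_N$ by an interval of length $1/T_N$ that contains it. By (A.5), the same bound holds for the new intervals. Now apply (A.2), using $\|g_N\|\le C\varepsilon_N$ and $\varepsilon_N\le1$. ∎

### Proof of Theorem 3.1

**A summable bound.** We claim that for every $s\in[0,\kappa)$, we can choose $r\ge2k$ and $\xi>0$ such that
$$\sum_{N\ge1}\mathbb E\big[n_N\,\varepsilon_N^{1/2}\,T_N^s\big]<\infty. \tag{A.7}$$
Pick $q>2$ with $sq/(q-2)<\kappa$, and then $r\ge2k$ with $2q/r<\kappa$. By Hölder's inequality and (A.4), the $N$th term is at most
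$$CN^Ce^{-c'N}(\mathbb En_N^q)^{1/q}$$
for some $c'>0$ that does not depend on $\xi$. Under (A), the last factor grows polynomially by (A.4). Under (N) with $h=0$, it equals $Ce^{\xi N}$, and we take $\xi<c'$. This proves (A.7). Note also that $\varepsilon_N^{1-j/r}\le\varepsilon_N^{1/2}$ for $j\le k$.

**Proof of (i).** For $j\le k-1$, Lemma A.3 gives $\|g_N^{(j)}\|\le C\varepsilon_N^{1/2}T_N^j$. As $j<\kappa$, (A.6) and (A.7) imply that $\mathbb E\|u^{(j)}\|<\infty$. The claim follows by dominated convergence.

**Proof of (ii).** Summing over the intervals of Lemma A.3 and using $kp\ge1$, we obtain
$$\|g_N^{(k)}\|_{L^p}\le C\varepsilon_N^{1/2}\Big(\sum_J|J|^{1-kp}\Big)^{1/p}\le Cn_N\varepsilon_N^{1/2}T_N^{k-1/p}.$$
By (A.7), $\mathbb E\|u^{(k)}\|_{L^p}<\infty$ whenever $k-1/p<\kappa$. This includes $p=1$. Fubini's theorem now gives
$$H^{(k-1)}(\theta)-H^{(k-1)}(0)=\int_0^\theta\mathbb Eu^{(k)}(t)\,dt,$$
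and the integrand is in $L^p$ by Minkowski's inequality.

**Proof of (iii).** Define
$$M_N(\theta)=\sup_{t\ne\theta}\frac{|g_N^{(k-1)}(t)-g_N^{(k-1)}(\theta)|}{|t-\theta|},\qquad\mathcal E=\Big\{\theta:\sum_N\mathbb EM_N(\theta)=\infty\Big\}.$$
The set $\mathcal E$ is Borel. If $\theta\notin\mathcal E$, the difference quotients of $u^{(k-1)}$ at $\theta$ are dominated by the integrable variable $\sum_NM_N(\theta)$. They converge almost surely to $u^{(k)}(\theta)$, so the assertions of (iii) hold at $\theta$. It remains to bound the dimension of $\mathcal E$.

Let $I$ be the interval between $t$ and $\theta$. For any interval $J$,
$$\frac{|I\cap J|}{|I|}\le\frac{|J|}{\max\{|J|,\operatorname{dist}(\theta,J)\}}.$$
Integrating $|g_N^{(k)}|$ over $I$ and using the cover of Lemma A.3, we thus get
$$M_N(\theta)\le C\varepsilon_N^{1/2}\sum_J\frac{|J|^{1-k}}{\max\{|J|,\operatorname{dist}(\theta,J)\}}.$$
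Suppose that $\dim\mathcal E>k-\kappa$. Choose $\beta$ with $k-\kappa<\beta<\dim\mathcal E\le1$, and let $\nu$ be a Frostman measure of exponent $\beta$ on $\mathcal E$. Splitting into dyadic annuli around $J$ gives
$$\int\frac{\nu(d\theta)}{\max\{|J|,\operatorname{dist}(\theta,J)\}}\le C\sum_{i\ge0}(2^i|J|)^{\beta-1}\le C|J|^{\beta-1}.$$
Since $|J|\ge1/T_N$, it follows that
$$\int M_N\,d\nu\le Cn_N\varepsilon_N^{1/2}T_N^{k-\beta}.$$
As $k-\beta<\kappa$, (A.7) shows that $\sum_N\mathbb EM_N$ is $\nu$-integrable. This contradicts $\nu(\mathcal E)=1$. ∎

### Proof of Corollary 3.2

Fix $\theta_0$. The logarithmic condition and the finiteness of moments imply that $\kappa(\theta_0)>0$. Let $0<s<\kappa(\theta_0)$, and choose $m$ with $\mathbb E\operatorname{Lip}(F_1^{\theta_0}\circ\cdots\circ F_m^{\theta_0})^s<1$. By dominated convergence, there are an interval $I$, which is a neighbourhood of $\theta_0$ in $[0,1]$, and a constant $c>0$ such that
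$$\Lambda=\max\Big\{c,\ \sup_{\theta\in I}\operatorname{Lip}(F_1^\theta\circ\cdots\circ F_m^\theta)\Big\}$$
satisfies $\mathbb E\Lambda^s<1$. In particular, $\kappa(\theta)\ge s$ on $I$. By compactness, $\kappa>0$.

Now group the maps into consecutive blocks of length $m$. The blocks are i.i.d., define the same $X$, and contract on average with order $s$ on $I$. They again satisfy (A), or (N) with zero entropy. For every $s<\kappa$, Theorem 3.1 therefore applies with order $s$ on each of finitely many intervals whose relative interiors cover $[0,1]$. Letting $s\uparrow\kappa$ completes the proof. ∎

### Proof of Theorem 3.3

Lemma A.3 with $j=1$ gives $\|g_N'\|_{L^1}\le Cn_N\varepsilon_N^{1-1/r}$. Under (N), we have $\varepsilon_N\le CN^C\min\{1,\Pi_{1,N-1}\}$. By Jensen's inequality,
$$\limsup_{N\to\infty}\frac1N\log\mathbb E\|g_N'\|_{L^1}\le h+\xi-(1-1/r)\gamma .$$
The right-hand side is negative for large $r$ and small $\xi$. Hence $\mathbb E\|u'\|_{L^1}<\infty$. By Fubini's theorem, $H(\theta)-H(0)=\int_0^\theta\mathbb Eu'(t)\,dt$, which proves the result. ∎

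### Proof of Lemma A.2

The argument is the one-dimensional case of Yomdin's method [18]. We give it in full because we need bounds that are uniform over sequences of maps.

**The affine case.** Write $Z=Z_N$ and $T=T_N$. By Lemma A.1, $\|Z^{(j)}\|\le T$ for $0\le j\le r$. Cut $[0,1]$ into $\lceil T^{1/r}\rceil$ equal parts, and rescale one of them to unit length. Then $|Z^{(r)}|\le1$. Let $P$ be the Taylor polynomial of degree $r-1$ at the left endpoint. The derivatives of $Z-P$ of orders $0,\ldots,r$ are bounded by one, and $|P|\le T+1$.

If $|P|$ is not constant, cut further at all points where $|P|=2^i$ for some integer $i\ge2$. As $|P|^2$ is a polynomial of degree less than $2r$, this produces at most $C\log(2+T)$ intervals. For each such interval $J$, there is a number $Q\ge2$ such that
$$|P|\le2Q\qquad\text{and}\qquad1+|Z|\ge Q/2\qquad\text{on }J.$$
By (A.1), $|J|^j\|Z^{(j)}\|_J\le CQ$ for $1\le j\le r$. By (O), the derivatives of $\varphi$ of order $l$ are bounded by $CQ^{-l}$ on $Z(J)$. The chain rule now shows that $J$ is $C$-regular for $\varphi\circ Z$. The total number of intervals is at most $CT^{1/r}\log(2+T)\le CT^{2/r}$.

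**The nonlinear case.** Let $f_1,\ldots,f_N\in\mathcal F$ be arbitrary. Put $G_i(\theta,x)=(\theta,f_i(\theta,x))$ and
$$\Gamma_i(\theta)=G_i\circ\cdots\circ G_1(\theta,x_0),\qquad\Gamma_0(\theta)=(\theta,x_0).$$
With $f_i=F_{N+1-i}$, the second component of $\Gamma_N$ is $Z_N$. Let $D\ge1$ be a common Lipschitz constant of all maps of the form $G_i$. Increasing $r$ only strengthens the claim, so we may assume that $D^{1/r}\le e^{\xi/3}$.

*Step 1: One block of maps.* There is a constant $b_r$, depending only on $r$, with the following property. Given $M$, there is an $\eta\in(0,1]$ such that, whenever

- $G$ is a composition of $M$ maps of the above form,
- $J$ is $\eta$-regular for a curve $\Gamma$ in $[0,1]\times S$, and
- $B$ is a closed ball of radius $\eta$,

the set $\{\theta\in J:G(\Gamma(\theta))\in B\}$ is covered by at most $b_rD^{M/r}$ intervals that are $\eta$-regular for $G\circ\Gamma$.

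To see this, rescale $J$ to unit length. The chain rule gives
$$|(G\circ\Gamma)^{(r)}|\le D^M\eta+C_{r,M}\eta^2\le2D^M\eta$$
if $\eta$ is small enough. Cut $J$ into $\lceil(2D^M)^{1/r}\rceil\le3D^{M/r}$ equal parts, and again rescale each to unit length. On each part, $G\circ\Gamma$ differs from a polynomial $P$ of degree less than $r$ by a function whose derivatives of orders $0,\ldots,r$ are bounded by $\eta$.

Let $z$ be the centre of $B$. The points mapped into $B$ lie in the set $\{|P-z|\le2\eta\}$, which is a union of at most $2r$ intervals. By (A.1) applied to $P-z$, each of these is $C_r\eta$-regular for $G\circ\Gamma$, with $C_r$ depending only on $r$. Cutting each into $\lceil C_r\rceil$ equal parts proves the claim.

We now fix $M$ with $b_r^{1/M}\le e^{\xi/3}$, together with the corresponding $\eta$.

*Step 2: Counting orbits.* We show that $[0,1]$ is a union of at most $Ce^{(h+\xi/3)N}$ sets $E$ such that each image $\Gamma_i(E)$, $0\le i\le N$, lies in a ball of radius $\eta$.

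Choose $L$ with $s(L,\eta/2)\le e^{(h+\xi/3)L}$. Cut $[0,1]$ into boundedly many intervals of length at most $\eta/(2D^L)$. Fix one of them and a point $\theta_0$ in it. Split the maps into $\lceil N/L\rceil$ consecutive groups of length $L$, completing the last group arbitrarily. For each group, choose a maximal $\eta/2$-separated set at the parameter $\theta_0$.

Let $\theta$ lie in the fixed interval, and let $(\theta,y)$ be the value of $\Gamma_i(\theta)$ at the start of a group. By maximality, there is a point $y^*$ of the separated set such that the orbits of $(\theta_0,y)$ and $(\theta_0,y^*)$ stay within $\eta/2$ of each other during this group. By the Lipschitz bound, so do the orbits of $(\theta,y)$ and $(\theta_0,y)$. Classifying the parameters $\theta$ by their points $y^*$, one for each group, yields the sets $E$.

*Step 3: Conclusion.* Intervals of length at most $\eta$ are $\eta$-regular for $\Gamma_0$. Fix one of the sets $E$, and apply Step 1 successively to $m=\lfloor N/M\rfloor$ blocks, with the balls provided by Step 2. This covers $E$ by at most
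$$\lceil1/\eta\rceil\,(b_rD^{M/r})^m\le Ce^{2\xi N/3}$$
intervals that are $\eta$-regular for $\Gamma_{mM}$. Fewer than $M$ maps remain, and these maps and $\varphi$ have bounded derivatives. The intervals are therefore $C$-regular for $\varphi\circ Z_N$.

Taking the union over all $E$ gives a cover of $[0,1]$ by at most $Ce^{(h+\xi)N}$ such intervals. Cutting at their endpoints turns the cover into a partition with at most twice as many intervals. ∎

## Appendix B

This appendix contains the proofs for Section 4. We use the following theorem of Hardy [10]: if $0<w<1$ and $wb\ge1$, then $\sum_nw^n\cos(b^n\theta)$ and $\sum_nw^n\sin(b^n\theta)$ have a finite derivative at no point.

### Proof of Theorem 4.1

Let $b\ge2$ be an integer, and let $\mathcal D\subset\{0,\ldots,b-1\}$ have $m\ge1$ elements. Put $q=1-b^{-\kappa}$ and $\alpha=\log m/\log b$. Choose the constant map $x\mapsto\theta$ with probability $q$, and each map $x\mapsto bx-j$, $j\in\mathcal D$, with probability $(1-q)/m$. Then $\kappa(\theta)\equiv\kappa$.

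Let $\mathcal C_n$ be the set of numbers $\sum_{i=1}^nj_ib^{-i}$ with digits $j_i\in\mathcal D$, where $\mathcal C_0=\{0\}$. Conditioning on the first occurrence of the constant map gives
$$H(\theta)=q\sum_{n\ge0}b^{-n(\kappa+\alpha)}\sum_{y\in\mathcal C_n}\varphi\big(b^n(\theta-y)\big). \tag{B.1}$$

**Proof of (i).** We may assume that $\kappa<k$. Choose $2\le m<b$ such that $k-\kappa-\epsilon\le\alpha\le k-\kappa$. Pick a digit $j_0\notin\mathcal D$, and let $\varphi\ne0$ be supported in $(j_0/b,(j_0+1)/b)$. Let $\mathcal C$ be the Cantor set of numbers with all digits in $\mathcal D$. It is perfect and has dimension $\alpha$.

The terms of (B.1) have disjoint supports, which do not meet $\mathcal C$. Suppose that $H^{(k-1)}$ is differentiable at some $\theta_0\in\mathcal C$. Then $H$ has a Taylor expansion of order $k$ at $\theta_0$. As $H$ vanishes on $\mathcal C$, which accumulates at $\theta_0$, the Taylor polynomial is zero. Hence $H(\theta)=o(|\theta-\theta_0|^k)$.

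On the other hand, for every $n$ there is a point within $b^{-n}$ of $\theta_0$ at which
$$|H|=qb^{-n(\kappa+\alpha)}\sup|\varphi|\ge qb^{-nk}\sup|\varphi|.$$
This is a contradiction.

**Proof of (ii).** Take $b=2$, $\mathcal D=\{0\}$ and $\varphi\ne0$ supported in $(1/2,1)$. The terms of (B.1) again have disjoint supports. Thus $\int|H^{(k)}|^p$ is a positive multiple of $\sum_n2^{n(p(k-\kappa)-1)}$, which diverges if $k-1/p\ge\kappa$.

**Proof of (iii).** Take $b=2$, $\mathcal D=\{0,1\}$ and $\varphi(x)=\chi(x)\cos(2\pi x)$, where $\chi\in C_c^\infty$ satisfies $\sum_{i\in\mathbb Z}\chi(x-i)=1$. On any compact subinterval of $(0,1)$, the inner sum in (B.1) equals $\cos(2\pi2^n\theta)$ for all large $n$. There, $H$ differs by a smooth function from
$$q\sum_n2^{-n(\kappa+1)}\cos(2\pi2^n\theta).$$
Differentiate $k$ times and apply Hardy's theorem with $w=2^{k-\kappa-1}\in[1/2,1)$.

**Proof of (iv).** With $b=2$, $\mathcal D=\{0\}$ and $\varphi=\cos$, formula (B.1) becomes $H(\theta)=q\sum_n2^{-n\kappa}\cos(2^n\theta)$. Hardy's theorem applies because $\kappa\le1$.

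**Proof of (v).** On $S=[-1,1]$, choose the maps $x\mapsto\cos\theta$ and $x\mapsto2x^2-1$ with probability $1/2$ each. A constant map separates no points, so $h$ is the entropy $\log2$ of the quadratic map. For $\varphi(x)=x$ on $S$, we get
$$H(\theta)=\sum_{n\ge0}2^{-n-1}\cos(2^n\theta),$$
which is nowhere differentiable.

Let $\Lambda_i=4$ for the quadratic map and $\Lambda_i=c$ for the constant map. For $0<s\le1$, we have $\gamma\ge-\log((4^s+c^s)/2)$. Choosing first $s$ and then $c$ small makes the system contract on average with order $s$ and brings this bound arbitrarily close to $\log2$. Moreover, $\gamma\le\log2$, since the first $n$ maps are all quadratic with probability $2^{-n}$. ∎

### Proof of Theorem 4.2

Let $i_1,i_2,\ldots$ be the indices of the chosen maps. Let $\Pi_n$ be the product of the first $n$ slopes, with $\Pi_0=1$. By (3), there is an $s\in(0,1)$ with $\rho:=\mathbb E\Pi_1^s<1$. Theorem 3.1 thus applies with $\kappa=s$.

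All translations are bounded by $a$ in absolute value, so $|X(\theta)|\le a\sum_{n\ge0}\Pi_n$. Moreover,
$$V:=-X'(\theta)=(a-1)\sum_{n\ge1}\Pi_{n-1}1(i_n=0)\ge0 .$$
Define
$$\Phi_\theta(t)=\mathbb E\big[V\,1(|X(\theta)|\le t)\big].$$
Applying Theorem 3.1 to a smoothed step function shows that $\Phi_\theta(1)<\infty$ for almost every $\theta$. We first construct an observable for which $H'$ is bounded below in terms of $\Phi_\theta(1)$. We then show that $\Phi_\theta(1)$ blows up near a dense set of parameters.

**Comparison of scales.** On the event $i_1=\cdots=i_n=1$, the pair $(X,V)$ is $\lambda_1^n$ times an independent copy of itself. Hence $\Phi_\theta(\lambda_1^nt)\ge(p_1\lambda_1)^n\Phi_\theta(t)$. It follows that
$$\Phi_\theta(t)\le Ct^\ell\,\Phi_\theta(1)\qquad(t\ge1) \tag{B.2}$$
for some constant $\ell$, uniformly in $\theta$.

We improve this bound for large arguments. For $L>1$, let $\tau=\inf\{n:\Pi_n\ge L\}$. The terms of $V$ with $n\le\tau$ have total expectation at most
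$$(a-1)\sum_{n\ge0}\mathbb E\min\{L,\Pi_n\}\le CL^{1-s}.$$
On $\{\tau<\infty\}$, the remaining terms sum to $\Pi_\tau\tilde V$, and $X=X_\tau+\Pi_\tau\tilde X$. Here $(\tilde X,\tilde V)$ is a copy of $(X,V)$ that is independent of the first $\tau$ indices. Furthermore, $L\le\Pi_\tau<aL$ and $|X_\tau|\le a\tau L$. Therefore $|X|\le L$ implies $|\tilde X|\le1+a\tau$.

Using (B.2) and $\mathbb P(\tau=n)\le L^{-s}\rho^n$, we arrive at
$$\Phi_\theta(L)\le CL^{1-s}+aL\sum_{n\ge1}\mathbb P(\tau=n)\,\Phi_\theta(1+an)\le CL^{1-s}\big(1+\Phi_\theta(1)\big), \tag{B.3}$$
where $C$ depends on neither $L$ nor $\theta$.

**Choice of the observable.** Let $\psi$ be smooth and supported in $[-2,2]$, with $0\le\psi\le1$ and $\psi=1$ on $[-1,1]$. Set
$$\varphi(x)=\int_{-\infty}^x\big(L^{-1}\psi(t/L)-\psi(t)\big)\,dt .$$
The integrand has integral zero, so $\varphi\in C_c^\infty$. By Theorem 3.1 and (B.3), we can fix $L$ so large that, for almost every $\theta$,
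$$H'(\theta)=-\mathbb E[\varphi'(X)V]\ge\Phi_\theta(1)-L^{-1}\Phi_\theta(2L)\ge\tfrac12\Phi_\theta(1)-1. \tag{B.4}$$

**Resonant parameters.** For a finite word $w$ in the letters $1$ and $2$, let $f_w$ be the corresponding composition, $\lambda_w\le1$ its slope and $p_w$ its probability. Since $\lambda_1+\lambda_2>1$, the images of $[0,1]$ under $f_1$ and $f_2$ cover $[0,1]$. The points $\theta_0=f_w(0)$ are therefore dense in $[0,1]$.

Fix such a point, and let $\delta=|\theta-\theta_0|\in(0,1)$. Let $m\ge1$ and $n$ be minimal with $a^m\delta\ge1$ and $\lambda_1^n\le a^{-m}$. Choose $K$ such that $\mathbb P(|X(\theta)|\le K)\ge1/2$ for all $\theta$.

Consider the event that the sequence of indices starts with $m$ zeros, followed by $w$ and then by $n$ ones, and that the copy $\tilde X$ generated by the remaining indices satisfies $|\tilde X|\le K$. On this event,
$$X=\theta+a^m\big(\theta_0-\theta+\lambda_w\lambda_1^n\tilde X\big).$$
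Consequently,
$$|X|\le1+a+K\qquad\text{and}\qquad V\ge(a-1)a^{m-1}\ge\frac{a-1}{a\delta}.$$
As $a^{-m}>\delta/a$ and $\lambda_1^n>\lambda_1\delta/a$, the event has probability at least $p_0^mp_wp_1^n/2\ge c_w\delta^\sigma$, where $c_w>0$ does not depend on $\theta$.

Together with (B.2) and (B.4), this yields
$$H'(\theta)\ge c_w'|\theta-\theta_0|^{\sigma-1}-1$$
for almost every $\theta$, with $c_w'>0$. Since $H$ is absolutely continuous and $\sigma<1$, integration proves the first assertion.

Finally, for each integer $j$, the set
$$\{\theta:\ |H(t)-H(\theta)|\le j|t-\theta|\text{ for all }t\in[0,1]\}$$
is closed and contains none of the points $\theta_0$. It is thus nowhere dense. Every point at which $H$ has a finite derivative belongs to one of these sets, which proves the second assertion. ∎
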